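# A short proof of the sharp Adams and Moser–Trudinger inequalities on $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Fontana and Morpurgo on sharp exponential integrability under the Ruf condition, for Riesz potentials of every order $0<\alpha<n$ and for the critical Sobolev spaces $W^{\alpha,n/\alpha}(\mathbb R^n)$. The proof subtracts from the potential its means over unit balls, and then averages it over two of its level sets at once. The main tools are the inequalities of Hölder and Jensen. Neither rearrangements nor the Adams inequality on bounded domains are used.

**Table of contents**

1. Introduction
   - *Theorem 1: The Riesz potential and the higher order gradients*
2. Adams inequalities for homogeneous kernels
   - *Theorem 2: Kernels of arbitrary sign*
   - *Proof of Theorem 2: plan and two lemmas*
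   - *Proof of Theorem 2: the inequalities*
   - *Proof of Theorem 2: sharpness*
   - *Proof of Theorem 1*
3. A further consequence
   - *Corollary 6: The exact growth inequality*

## 1. Introduction

Throughout the paper $0<\alpha<n$, $B_r$ is the ball of radius $r$ about the origin of $\mathbb R^n$, and
$$p=\frac n\alpha,\qquad q=p'=\frac n{n-\alpha},\qquad I_\alpha*f(x)=\int_{\mathbb R^n}|x-y|^{\alpha-n}f(y)\,dy.$$
A classical theorem of Adams [A] states that if $f$ is supported in a set $\Omega$ of finite measure and $\|f\|_p\le1$, then
$$\int_\Omega\exp\Big[\frac1{|B_1|}|I_\alpha*f|^q\Big]dx\le C|\Omega|.\tag{1}$$
From (1) Adams deduced the higher order form of Moser's inequality [Mo]. For integer $\alpha$, let $\nabla^\alpha$ be $(-\Delta)^{\alpha/2}$ if $\alpha$ is even and $\nabla(-\Delta)^{(\alpha-1)/2}$ if $\alpha$ is odd. The best exponential constant on $W_0^{\alpha,p}(\Omega)$, under $\|\nabla^\alpha u\|_p\le1$, is
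$$\gamma_{n,\alpha}=\frac{d_\alpha^{-q}}{|B_1|},\qquad d_\alpha=\frac{\Gamma\big(\frac n2-\lfloor\frac\alpha2\rfloor\big)}{2^\alpha\pi^{n/2}\,\Gamma\big(\lceil\frac\alpha2\rceil\big)}.\tag{2}$$

On the whole space the $L^p$ norm of the function itself must also be controlled, and the exponential is replaced by
$$\Phi(t)=e^t-\sum_{k=0}^{\lceil p-2\rceil}\frac{t^k}{k!}.$$
The sharp inequality under the *Ruf condition* $\|u\|_p^p+\|\nabla^\alpha u\|_p^p\le1$ was found by Ruf [R] and Li–Ruf [LR] for $\alpha=1$, and by Lam–Lu [LL] for $\alpha=2$. The general result, which we reprove here, is due to Fontana and Morpurgo [FM1, Theorem 1]; see also [FM2].

**Theorem 1.** *For $0<\alpha<n$ there is $C=C(\alpha,n)$ such that the following hold for every measurable $E\subseteq\mathbb R^n$ of finite measure.*

*(a) If $f$ is compactly supported and $\|f\|_p^p+\|I_\alpha*f\|_p^p\le1$, then*
$$\int_E\exp\Big[\frac{|I_\alpha*f|^q}{|B_1|}\Big]dx\le C(1+|E|),\qquad\int_{\mathbb R^n}\Phi\Big(\frac{|I_\alpha*f|^q}{|B_1|}\Big)dx\le C.$$

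*(b) If $\alpha$ is an integer, $u\in W^{\alpha,p}(\mathbb R^n)$ and $\|u\|_p^p+\|\nabla^\alpha u\|_p^p\le1$, then*
$$\int_E\exp\big[\gamma_{n,\alpha}|u|^q\big]dx\le C(1+|E|),\qquad\int_{\mathbb R^n}\Phi\big(\gamma_{n,\alpha}|u|^q\big)dx\le C.$$

*(c) If $|E|>0$, each of the four inequalities fails when its exponential constant is increased.*

The proof in [FM1] starts from (1), which rests on O'Neil's convolution lemma [O] and on the one-dimensional Adams–Garsia lemma [A, Lemma 1]. It continues with regularity estimates for the potential and six cases, according to the position of $E$ and of the mass of $f^+$ and $f^-$. Odd orders require a further pointwise estimate, because their kernels change sign.

A second route goes through the stronger inequalities with exact growth, proved by Masmoudi–Sani [MS] for integer orders and by Qin [Q] and Morpurgo–Qin [MQ] for potentials. The proofs for potentials use a refined O'Neil lemma, the Adams inequality for finite measure, and a discretized growth estimate. For $\alpha=1$ one can also pass from local to global inequalities by truncation, but truncation does not preserve higher order Sobolev spaces; see [FMQ].

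Our proof replaces all of this, including (1), by one estimate. For $u=I_\alpha*f$ as in (a), put $E_a=\{|u|^q\ge a|B_1|\}$. We show that for $b\ge a\ge a_0(n)$
$$\min\big\{e^a|E_a|,\ e^b|E_b|\big\}\le C\exp\big[-c(b-a)^{1/p}\big].$$
Thus $e^a|E_a|$ decays rapidly as $a$ moves away from the level where it is largest. Its sum over unit steps is therefore bounded, and this sum controls the exponential integral. The argument has no cases and does not see the sign of the kernel.

Several ingredients come from earlier work.

- The use of Hölder's inequality to combine the two terms of the Ruf norm is the idea of [FM1, Lemma 10]. In [FM1, Theorem 23] it is applied to a function and its mean on a bounded domain.
- The importance of having the kernel in $L^q$ at infinity is known from [A, Theorem 3], [FM1, Theorem 3] and [FM3]. Here we produce such a kernel by subtracting a mean.
- Showing that two nearly extremal levels must be close is the principle behind the Adams–Garsia lemma. It also drives the recent proof of Moser's inequality on bounded domains by Li and Sun [LS]. Those arguments take place in one variable, after rearrangement. Here the comparison is made directly in $\mathbb R^n$, by Lemma 4.
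- The test functions for (c) are those of Moser and Adams, with the moment correction of [FM1].

## 2. Adams inequalities for homogeneous kernels

Let $g:\mathbb R^n\setminus\{0\}\to\mathbb R^m$ be homogeneous of degree $\alpha-n$, Lipschitz on the unit sphere, and not identically zero. For compactly supported $f\in L^p(\mathbb R^n;\mathbb R^m)$ put
$$Tf(x)=\int_{\mathbb R^n}g(x-y)\cdot f(y)\,dy,\qquad A=\frac1n\int_{S^{n-1}}|g|^q\,d\omega.$$
Since $g$ is locally integrable, so is $|g|*|f|$. Below, $C$ and $c$ are positive constants depending only on $n,\alpha,g$. By homogeneity and the Lipschitz condition,
$$|\{|g|>\lambda\}|=A\lambda^{-q},\qquad|g(x-z)-g(x)|\le C|z||x|^{\alpha-n-1}\quad\text{for }|z|\le|x|/2.\tag{3}$$

**Theorem 2.** *If $f$ is compactly supported and*
$$\|f\|_p^p+\|Tf\|_p^p\le1,\tag{4}$$
*then for every measurable $E$ of finite measure*
$$\int_E\exp\Big[\frac{|Tf|^q}A\Big]dx\le C(1+|E|),\qquad\int_{\mathbb R^n}\Phi\Big(\frac{|Tf|^q}A\Big)dx\le C.\tag{5}$$
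*If $g\in C^n(\mathbb R^n\setminus\{0\})$ and $|E|>0$, the constant $1/A$ is sharp in both inequalities.*

This is [FM1, Theorem 7] without its sign hypothesis. That the hypothesis can be dropped is known from [Q].

### Proof of Theorem 2: plan and two lemmas

Lemma 3 replaces $g$ by a kernel with the same singularity and faster decay, at the cost of an error bounded by $\|Tf\|_p$. Lemma 4 estimates the sum of the averages of the new kernel over two arbitrary sets. We then take these sets to be level sets of $Tf$.

Let $\rho=|B_1|^{-1}\chi_{B_1}$, and define
$$K=|g-\rho*g|,\qquad D(\lambda)=\int_{\mathbb R^n}(K-\lambda)_+\,dx\quad(\lambda>0).$$
We shall use twice the identity
$$t^q=q(q-1)\int_0^\infty\lambda^{q-2}(t-\lambda)_+\,d\lambda,\qquad t\ge0.\tag{6}$$

**Lemma 3.** *For compactly supported $f\in L^p$ we have, almost everywhere,*
$$|Tf|\le K*|f|+|B_1|^{-1/p}\|Tf\|_p.\tag{7}$$
*Moreover,*
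$$\int_0^1\lambda^{q-2}D(\lambda)\,d\lambda\le C,\qquad(q-1)\lambda^{q-1}D(\lambda)\le A+\frac C\lambda\quad\text{for }\lambda\ge1.\tag{8}$$

**Proof.** By Fubini's theorem $Tf=(g-\rho*g)*f+\rho*Tf$. Hölder's inequality applied to the last term gives (7).

The function $\rho*g$ is bounded, so $K\le|g|+M$ for some $M\ge1$. In particular $K\in L^1(B_2)$. By (3), $K(x)\le C|x|^{\alpha-n-1}$ for $|x|\ge2$, so $K\in L^q(B_2^c)$. The first bound in (8) follows by using $(K-\lambda)_+\le K$ on $B_2$ and (6) on $B_2^c$.

Since $D$ is nonincreasing, it follows that $D(1)\le C$. This gives the second bound for $1\le\lambda\le2M$. For $\lambda\ge2M$, by (3),
$$D(\lambda)\le\int_{\lambda-M}^\infty|\{|g|>\tau\}|\,d\tau=\frac{A(\lambda-M)^{1-q}}{q-1}\le\frac{\lambda^{1-q}}{q-1}\Big(A+\frac C\lambda\Big).$$
///

For a set $E$ of finite positive measure, let
$$k_E(y)=\frac1{|E|}\int_EK(x-y)\,dx.$$

**Lemma 4.** *Let $0\le s\le t$, and let $E,F$ be sets of finite measure with $|E|\ge e^{-s}$ and $|F|\ge e^{-t}$. Then*
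$$\|k_E+k_F\|_q^q\le A\big(2^qs+(t-s)\big)+C.$$

**Proof.** By Jensen's inequality,
$$(k_E(y)-\lambda)_+\le\frac1{|E|}\int_E(K(x-y)-\lambda)_+\,dx.$$
Integrating in $y$, or else enlarging $E$ to $\mathbb R^n$ in the integral, we obtain
$$\int(k_E-\lambda)_+\,dy\le D(\lambda),\qquad k_E\le\lambda+e^sD(\lambda).$$
The same holds for $F$, with $t$ in place of $s$. In the pointwise bounds take $\lambda=e^{s/q}$ and $\lambda=e^{t/q}$ respectively. By (8) there is a constant $L\ge1$ such that
$$k_E\le H:=Le^{s/q},\qquad k_F\le H':=Le^{t/q}.$$

Put $h=k_E+k_F$. Then $h\le H+H'$, and
$$(h-2\lambda)_+\le(k_E-\lambda)_++(k_F-\lambda)_+,\qquad(h-H-\lambda)_+\le(k_F-\lambda)_+.$$
Apply (6) to $h$. Use the first of these two inequalities for the levels in $(0,2H)$, and the second for those in $(2H,H+H')$. This gives
$$\|h\|_q^q\le q(q-1)\bigg[2^q\int_0^H\lambda^{q-2}D(\lambda)\,d\lambda+\int_H^{H'}(H+\lambda)^{q-2}D(\lambda)\,d\lambda\bigg].$$
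For $\lambda\ge H$ we have $(H+\lambda)^{q-2}\le\lambda^{q-2}(1+CH/\lambda)$. Hence, by (8),
$$\|h\|_q^q\le C+2^qq\int_1^H\Big(\frac A\lambda+\frac C{\lambda^2}\Big)d\lambda+q\int_H^{H'}\Big(\frac A\lambda+\frac{CH}{\lambda^2}\Big)d\lambda\le2^qAs+A(t-s)+C.$$
///

### Proof of Theorem 2: the inequalities

Write $u=Tf$, $E_a=\{|u|^q\ge Aa\}$ and $a_0=\max\{1,1/A\}$.

**Proposition 5.** *Under (4), for all real $b\ge a\ge a_0$,*
$$\min\big\{e^a|E_a|,\ e^b|E_b|\big\}\le C\exp\big[-c(b-a)^{1/p}\big].\tag{9}$$

**Proof.** Since $|u|\ge1$ on $E_a$, we have $|E_b|\le|E_a|\le1$. We may assume that the minimum is positive. Call it $e^{-\delta}$, with $\delta\in\mathbb R$, and let $s=a+\delta$, $t=b+\delta$. Then $e^{-s}\le|E_a|\le1$ and $e^{-t}\le|E_b|$. In particular $0\le s\le t$, so Lemma 4 applies to $h=k_{E_a}+k_{E_b}$.

Average (7) over $E_a$ and over $E_b$, and add the results. Hölder's inequality, first for integrals and then for sums of two terms, gives
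$$A^{1/q}\big(a^{1/q}+b^{1/q}\big)\le\|h\|_q\|f\|_p+C\|u\|_p\le\big(\|h\|_q^q+C^q\big)^{1/q}\big(\|f\|_p^p+\|u\|_p^p\big)^{1/p}.$$
By (4) and Lemma 4,
$$\big(a^{1/q}+b^{1/q}\big)^q\le(2^q-1)a+b+2^q\delta+C.$$
In other words $\psi(b)\le2^q\delta+C$, where
$$\psi(\tau)=\big(a^{1/q}+\tau^{1/q}\big)^q-(2^q-1)a-\tau.$$

Now $\psi(a)=0$. For $\tau\ge a$, the mean value theorem and $a\ge1$ give
$$\psi'(\tau)=\Big(1+\Big(\frac a\tau\Big)^{1/q}\Big)^{q-1}-1\ \ge\ \frac{q-1}2\Big(\frac a\tau\Big)^{1/q}\ \ge\ \frac{q-1}2\,(1+\tau-a)^{-1/q}.$$
Therefore $\psi(b)\ge\frac q2\big((1+b-a)^{1/p}-1\big)$. It follows that $\delta\ge c(b-a)^{1/p}-C$, which is (9). ///

We now prove (5). Let $x_k=e^{a_0+k}|E_{a_0+k}|$. Given $N$, choose $j$ so that $x_j$ is the largest of $x_0,\dots,x_N$. By (9),
$$\sum_{k=0}^Nx_k=\sum_{k=0}^N\min\{x_j,x_k\}\le C\sum_{i\in\mathbb Z}e^{-c|i|^{1/p}}\le C.\tag{10}$$
Splitting $E_{a_0}$ into the sets $E_{a_0+k}\setminus E_{a_0+k+1}$, we get
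$$\int_{E_{a_0}}\exp\big[|u|^q/A\big]\,dx\le e\sum_{k\ge0}x_k\le C.$$
Outside $E_{a_0}$ the exponential is at most $e^{a_0}$. Also $\Phi(|u|^q/A)\le C|u|^p$ there, because the series of $\Phi$ starts with the power $\lceil p-1\rceil$ and $q(p-1)=p$. Both inequalities in (5) follow. ///

### Proof of Theorem 2: sharpness

Let $\ell=\log(1/\epsilon)$, with $\epsilon\to0$. We begin with a remark that will also serve for Theorem 1. Suppose that $\gamma>0$ and that the functions $w_\epsilon$ satisfy
$$\gamma|w_\epsilon|^q\ge(1-o(1))\,n\ell\quad\text{uniformly on }B_{\epsilon/2}.\tag{11}$$
After a translation we may assume that $0$ is a density point of $E$. Then for every $\gamma'>\gamma$ and small $\epsilon$,
$$\int_{E\cap B_{\epsilon/2}}\exp\big[\gamma'|w_\epsilon|^q\big]dx\ge c\,\epsilon^{\,n-(1-o(1))n\gamma'/\gamma}\to\infty.$$
The same is true with $\Phi$ in place of $\exp$, since $\Phi(t)\ge e^t/2$ for large $t$. So it suffices to find admissible functions satisfying (11).

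Let
$$\phi_\epsilon(y)=|g(-y)|^{q-2}g(-y)\,\chi_{\{\epsilon<|y|<1\}}(y),$$
taken to be $0$ where $g(-y)=0$. Then $|\phi_\epsilon(y)|\le C|y|^{-\alpha}$ and $\|\phi_\epsilon\|_p^p=T\phi_\epsilon(0)=nA\ell$. By (3), for $|x|\le\epsilon/2$,
$$|T\phi_\epsilon(x)-T\phi_\epsilon(0)|\le C\epsilon\int_{|y|>\epsilon}|y|^{-n-1}dy\le C.$$

Let $P_\epsilon$ be the componentwise orthogonal projection of $\phi_\epsilon$, in $L^2(B_1)$, onto the polynomials of degree less than $n$. Extend it by zero outside $B_1$, and put $f_\epsilon=\phi_\epsilon-P_\epsilon$. Since $\|P_\epsilon\|_\infty\le C\|\phi_\epsilon\|_1\le C$, we have
$$\|f_\epsilon\|_p\le(nA\ell)^{1/p}+C,\qquad Tf_\epsilon\ge nA\ell-C\quad\text{on }B_{\epsilon/2}.$$

The moments of $f_\epsilon$ of order less than $n$ vanish. Taylor's formula for $y\mapsto g(x-y)$ therefore gives $|Tf_\epsilon(x)|\le C|x|^{\alpha-2n}\le C|x|^{-n}$ for $|x|\ge2$. For $|x|\le2$,
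$$|Tf_\epsilon(x)|\le C\int_{B_1}|x-y|^{\alpha-n}|y|^{-\alpha}dy\le C\big(1+\big|\log|x|\big|\big).$$
Hence $\|Tf_\epsilon\|_p\le C$, and
$$N_\epsilon:=\big(\|f_\epsilon\|_p^p+\|Tf_\epsilon\|_p^p\big)^{1/p}\le(1+o(1))(nA\ell)^{1/p}.$$
The functions $f_\epsilon/N_\epsilon$ satisfy (4), and their potentials satisfy (11) with $\gamma=1/A$. ///

### Proof of Theorem 1

Part (a), with its sharpness, is Theorem 2 for $g(x)=|x|^{\alpha-n}$, where $A=|B_1|$.

For (b), take
$$g(x)=d_\alpha|x|^{\alpha-n}\quad(\alpha\text{ even}),\qquad g(x)=d_\alpha|x|^{\alpha-n-1}x\quad(\alpha\text{ odd}).$$
In both cases $1/A=\gamma_{n,\alpha}$. For even $\alpha$, $g$ is the classical fundamental solution of $(-\Delta)^{\alpha/2}$. For odd $\alpha$, it is minus the gradient of the fundamental solution of $(-\Delta)^{(\alpha+1)/2}$, which is logarithmic when $\alpha=n-1$. Thus, as in [A],
$$u=T(\nabla^\alpha u),\qquad u\in C_c^\infty(\mathbb R^n),$$
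and Theorem 2 gives (b) for such $u$.

For general $u$, choose $u_j\in C_c^\infty$ converging to $u$ in $W^{\alpha,p}$ and almost everywhere. Divide $u_j$ by $\max\{1,(\|u_j\|_p^p+\|\nabla^\alpha u_j\|_p^p)^{1/p}\}$, which tends to $1$, and apply Fatou's lemma.

It remains to show that $\gamma_{n,\alpha}$ is sharp. Let $\omega=n|B_1|=2\pi^{n/2}/\Gamma(n/2)$. From $\Delta\log|x|=(n-2)|x|^{-2}$ and $-\Delta|x|^{-j}=j(n-2-j)|x|^{-j-2}$ we find
$$\big|\nabla^\alpha\log|x|\big|=\kappa|x|^{-\alpha},\qquad\kappa=\frac{2^{\alpha-1}\Gamma\big(\lceil\frac\alpha2\rceil\big)\Gamma\big(\frac n2\big)}{\Gamma\big(\frac n2-\lfloor\frac\alpha2\rfloor\big)}=\frac1{\omega d_\alpha}.$$
Fix $\eta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. For $\epsilon<1/2$ define
$$v_\epsilon(x)=\eta(x)\Big(\ell+\big(1-\eta(x/\epsilon)\big)\log\frac\epsilon{|x|}\Big).$$
This function is smooth, equals $\ell$ on $B_{\epsilon/2}$, and equals $\eta(x)\log(1/|x|)$ outside $B_\epsilon$. On $B_\epsilon$ we have $|v_\epsilon|\le\ell+C$ and $|\nabla^\alpha v_\epsilon|\le C\epsilon^{-\alpha}$. Consequently
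$$N_\epsilon^p:=\|v_\epsilon\|_p^p+\|\nabla^\alpha v_\epsilon\|_p^p=\omega\kappa^p\ell+O(1).$$
The function $w_\epsilon=v_\epsilon/N_\epsilon$ satisfies the Ruf condition, and on $B_{\epsilon/2}$
$$\gamma_{n,\alpha}|w_\epsilon|^q=(1+o(1))\,\gamma_{n,\alpha}\,\omega^{1-q}\kappa^{-q}\ell=(1+o(1))\,n\ell.$$
This is (11), and the proof of Theorem 1 is complete. ///

## 3. A further consequence

The proof of Theorem 1 does not use this section. We include it because Proposition 5, after a dilation, also gives the exact growth inequality of Qin [Q] for homogeneous kernels.

**Corollary 6.** *Let $T$ be as in Section 2. If $f$ is compactly supported, $\|f\|_p\le1$ and $u=Tf\in L^p$, then*
$$\int_{\mathbb R^n}\frac{\Phi(|u|^q/A)}{1+|u|^q}\,dx\le C\|u\|_p^p.$$

**Proof.** The function $f_r(x)=r^\alpha f(rx)$ has the same $L^p$ norm as $f$, and $Tf_r(x)=u(rx)$. Both sides of the inequality scale by $r^{-n}$, so we may assume $\|u\|_p=1$.

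Let $a_1=2^{q-1}a_0$ and $b\ge a\ge a_1$. Take $r^n=b$ and $\theta=(1+1/b)^{-1/p}$. Then $\theta f_r$ satisfies (4), and
$$\theta^q\ge2^{1-q},\qquad\theta^q\ge1-\frac{q-1}b.$$
Apply Proposition 5 to $\theta f_r$ at the levels $\theta^qa\ge a-(q-1)$ and $\theta^qb\ge b-(q-1)$, both of which are at least $a_0$. The corresponding level sets have measures $|E_a|/b$ and $|E_b|/b$. Since $b/a\le1+b-a$, we obtain
$$\min\Big\{\frac{e^a|E_a|}a,\ \frac{e^b|E_b|}b\Big\}\le C(1+b-a)\exp\big[-c(b-a)^{1/p}\big].$$
As in (10), the sum of $e^a|E_a|/a$ over $a=a_1,a_1+1,\dots$ is at most $C$. This bounds the integral over $E_{a_1}$. Outside $E_{a_1}$ the integrand is at most $C|u|^p$. ///
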